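# A SHORT PROOF OF THE ORACLE PROPERTY OF SCAD IN HIGH-DIMENSIONAL PARTIALLY LINEAR MODELS

Claude

*Autonomous unpublished manuscript*

Xie and Huang (2009) studied SCAD-penalized spline regression in partially linear models with a growing number of covariates. We give a short, elementary proof of its oracle property. One inequality yields the rate of convergence, consistency of selection and exact agreement of the global minimizer with the oracle estimator, under fewer assumptions than before. A conditional central limit theorem then gives the limit distribution, with an explicit bias term. The original normality statement omits this term and, as an example shows, is false as printed when the number of nonzero coefficients diverges. Our argument proves it in exactly the cases in which it is true.

**1. Introduction.** In the partially linear model (PLM)

$$Y=\mathbf X'\boldsymbol\beta+g(T)+\varepsilon,$$

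suppose that the dimension $p$ of $\boldsymbol\beta$ may grow with the sample size $n$ and that only $k$ coefficients are nonzero. Xie and Huang (2009) fit $g$ by polynomial splines and place the SCAD penalty on $\boldsymbol\beta$. Their main result is the oracle property of the global minimizer: it finds the zero coefficients with probability tending to 1, and it estimates the others as if the zeros were known. Our aim is a simpler proof of this result.

The oracle property of SCAD goes back to Fan and Li (2001) and, in growing dimension, to Fan and Peng (2004). Both concern a local optimizer. The proof of Xie and Huang (2009), like its precursor for linear models [Huang and Xie (2007)], treats the global minimizer in stages. It obtains a crude rate, sharpens it by peeling the parameter space into shells, and bounds the pieces of the gradient separately. It also requires fourth moments of quadratic forms and a five-term expansion for the limit law. For linear models, the most direct alternative known to us is that of Kim, Choi and Oh (2008). They first control the coordinates of the oracle estimator and the correlations of its residual with the null covariates, and then compare the criterion at an arbitrary point with its value at that estimator. Zhang and Zhang (2012) develop a general theory of global minimizers that covers $p>n$. In fixed dimension, Yüzbaşı (2026) localizes all global minimizers by using the boundedness of the penalty.

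Our proof needs no peeling, no preliminary study of the oracle estimator and no coordinatewise bounds on the noise. Let $\rho$ be the length of the normalized noise vector after projection on the profiled covariates, and let $\lambda$ be the penalty level. Let $N$ be the number of nonzero coefficients whose estimates miss the flat part of the penalty. Comparing the minimizer with the true parameter bounds the estimation error by a multiple of $\rho+\lambda\sqrt N$. Unless $N=0$, those $N$ coordinates alone contribute more than this to the error. Hence $N=0$, the error and the gradient of the loss are both of order $\rho$, and the first-order conditions identify the minimizer.

The ingredients are standard. The comparison just described appears, with $k$ in place of $N$, in the proof of Theorem 1 of Xie and Huang (2009). Bounding a count of wrong coordinates by the estimation error is also familiar [see, e.g., Fan and Lv (2013)]. Our central limit argument is the leverage argument of Huber (1973). The product form of the spline bias is known from Donald and Newey (1994) and Cattaneo, Jansson and Newey (2018). The simplification comes from keeping $N$ in the inequality and from using one lemma on the design for both selection and normality.

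Theorems 1–4 below correspond to those of Xie and Huang (2009). The first two are proved in full, the second with a stronger conclusion and fewer hypotheses. The other two cannot be proved literally as printed. Their normality theorem loses a factor $\sqrt k$ in a bias bound, and we give a necessary and sufficient condition for its conclusion. Their rate for $g$ depends on two assumptions that enter only in its proof, and we state them explicitly.

Section 2 defines the estimator and Section 3 states the results. Section 4 gives the counterexample and Section 5 closes with some remarks. All proofs are in the Appendix.

**2. The SCAD-penalized estimator in the PLM.** For each $n$, we observe independent copies $(\mathbf X_i,T_i,Y_i)$, $1\le i\le n$, of $(\mathbf X,T,Y)$, with $T\in[0,1]$. The error $\varepsilon$ is independent of $(\mathbf X,T)$ and has a fixed distribution with mean 0 and variance $\sigma^2$. The vector $\boldsymbol\beta$, its dimension and the law of the covariates may depend on $n$; we suppress this dependence. Write $\boldsymbol\beta=(\boldsymbol\beta_1',\mathbf 0')'$, where $\boldsymbol\beta_1$ consists of the $k\ge1$ nonzero coefficients, and put $\beta_{\min}=\min_{j\le k}|\beta_j|$. Let $\mathbb X$ be the $n\times p$ matrix with rows $\mathbf X_i'$. A subscript 1 on a matrix selects its first $k$ columns, and the subscript $\cdot j$ selects column $j$. For a function $f$, write $f(\mathbf T)=(f(T_1),\ldots,f(T_n))'$, and put $\mathbf g=g(\mathbf T)$.

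Let $M$ simple knots divide $[0,1]$ into $M+1$ cells of maximal length $O(1/M)$, where $M\to\infty$. Let $\mathcal S$ be the space of splines of fixed order $m\ge 1$, that is, degree at most $m-1$, with these knots. Denote by $P_Z$ the orthogonal projection onto $\{s(\mathbf T):s\in\mathcal S\}$, which has rank at most $M+m$, and put $W=I-P_Z$.

For fixed $a>2$, the SCAD penalty $p_\lambda$ is the even, continuous function with $p_\lambda(0)=0$ and

$$p_\lambda'(t)=\min\left\{\lambda,\frac{(a\lambda-t)_+}{a-1}\right\},\qquad t>0.$$

It has slope $\lambda$ on $(0,\lambda)$. For $|t|>a\lambda$ it equals its maximum $(a+1)\lambda^2/2$, which is at most $a\lambda^2$. We take $\lambda=\lambda_n\to0$. After the spline has been profiled out, the estimator $\widehat{\boldsymbol\beta}=(\widehat{\boldsymbol\beta}_1',\widehat{\boldsymbol\beta}_2')'$ is any global minimizer of

$$\widetilde Q(\mathbf b)=\|W(\mathbf Y-\mathbb X\mathbf b)\|^2+n\sum_{j=1}^p p_\lambda(b_j).\tag{1}$$

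The estimator $\widehat g\in\mathcal S$ is the least squares fit to $\mathbf Y-\mathbb X\widehat{\boldsymbol\beta}$.

The only fact we quote about splines is the Jackson inequality [de Boor (2001), Chapter XII; Schumaker (1981), Corollary 6.21]. If $0\le r\le m-1$ and $|f^{(r)}(t)-f^{(r)}(t')|\le L|t-t'|^\gamma$ on $[0,1]$, then some $s\in\mathcal S$ satisfies

$$\sup_t|f(t)-s(t)|\le CLM^{-(r+\gamma)}.\tag{2}$$

Here $C$ depends only on $m$, $\gamma$ and the constant in the mesh bound. Throughout, $C$ denotes a constant free of $n$ whose value may change from line to line.

**3. Asymptotic properties of the estimator.** Put $\theta_j(t)=E[X_j\mid T=t]$, $e_j=X_j-\theta_j(T)$ and $\mathbf e=(e_1,\ldots,e_p)'$. Let $\Xi=E[\mathbf e\mathbf e']$, with leading $k\times k$ block $\Xi_{11}$, and let $\Theta$ be the $n\times p$ matrix $(\theta_j(T_i))$. The following conditions, taken from Xie and Huang (2009), are in force throughout. Their constants do not depend on $n$ or $j$.

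CONDITION 1. For some $r_\theta\le m-1$, each $\theta_j^{(r_\theta)}$ is Hölder continuous with exponent $\gamma_\theta>0$ and constant $M_\theta$. Put $s_\theta=r_\theta+\gamma_\theta$.

CONDITION 2. For each $j$, $E[e_j^4\mid T]\le\sigma_{4e}$ almost surely.

CONDITION 3. For some $r_g\le m-1$, $g^{(r_g)}$ is Hölder continuous with exponent $\gamma_g>0$ and constant $M_g$. Put $s_g=r_g+\gamma_g$.

We list all of their remaining assumptions, although we need only some of them.

(A1) $p^2/n\to0$, $pM/n\to0$ and $pM^{-s_\theta}\to0$.

(A2) $\liminf\lambda_{\min}(\Xi)=c_\lambda>0$.

(A3) $\sqrt k\,\lambda\to0$.

(A4) $\liminf\beta_{\min}>0$.

(A5) $\sqrt{p\lambda_{\max}(\Xi)}\,(n^{-1/2}+M^{-s_g})=o(\lambda)$.

(A6) There is a bound $\tau_n$ on $\sum_{j\le k}\operatorname{Var}(e_j\mid T=t)$, valid for all $t$, such that $\tau_nM^{-2s_g}\to0$ and $\tau_nM/n\to0$.

(A7) $\sqrt n\,M^{-(s_g+s_\theta)}\to0$.

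THEOREM 1 (Consistency). *Assume* (A1) *and* (A2). *Then*

$$\|\widehat{\boldsymbol\beta}-\boldsymbol\beta\|=O_P\big(\sqrt{p/n}+M^{-s_g}+\sqrt k\,\lambda\big).$$

*In particular, $\widehat{\boldsymbol\beta}$ is consistent if* (A3) *also holds.*

THEOREM 2 (Variable selection and oracle identity). *Assume* (A1), (A2), (A4) *and* (A5). *With probability tending to 1, the global minimizer of* (1) *is unique and is given by*

$$\widehat{\boldsymbol\beta}_2=\mathbf 0,\qquad\widehat{\boldsymbol\beta}_1=(\mathbb X_1'W\mathbb X_1)^{-1}\mathbb X_1'W\mathbf Y.\tag{3}$$

The original theorem also assumes (A3) and that the $e_j$ are uniformly bounded. We use neither. Moreover, (A4) and (A5) enter our proofs only through

$$\sqrt{p/n}+M^{-s_g}=o(\lambda),\qquad\lambda=o(\beta_{\min}),\qquad kM^{-2s_g}\to0,\tag{4}$$

which follow from them because $\lambda\to0$ and, by (A2), $\lambda_{\max}(\Xi)$ stays away from 0. Theorem 2 needs only the first two relations in (4).

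For the limit distribution, fix $\iota\geq 1$ and let $A_n$ be a nonrandom $\iota\times k$ matrix of rank $\iota$. Put

$$G=\mathbb X_1'W\mathbb X_1/n,\qquad\Sigma_n=A_nG^{-1}\Xi_{11}G^{-1}A_n',\qquad B=\Sigma_n^{-1/2}A_nG^{-1},$$

and

$$\mathbf S_n=\sqrt n\,\Sigma_n^{-1/2}A_n(\widehat{\boldsymbol\beta}_1-\boldsymbol\beta_1),\qquad\mathbf d_n=n^{-1/2}B\,\Theta_1'W\mathbf g.$$

Thus $\mathbf S_n$ is the statistic of Xie and Huang (2009), and $\mathbf d_n$ is a bias term. We set $B$, $\mathbf S_n$ and $\mathbf d_n$ to zero when $G$ is singular, an event whose probability tends to 0. Let $L_n$ be the Hölder constant, with exponent $\gamma_\theta$ and in the Euclidean norm, of the vector function $(\theta_1^{(r_\theta)},\ldots,\theta_k^{(r_\theta)})$. By Condition 1, $L_n\le M_\theta\sqrt k$.

THEOREM 3 (Asymptotic distribution). *Under the assumptions of Theorem 2,*

$$\mathbf S_n-\mathbf d_n\xrightarrow{d}N(\mathbf 0,\sigma^2I_\iota)\qquad\text{and}\qquad\|\mathbf d_n\|=O_P\big(L_n\sqrt n\,M^{-(s_g+s_\theta)}\big).$$

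*Furthermore,*

$$\mathbf S_n\xrightarrow{d}N(\mathbf 0,\sigma^2I_\iota)\tag{5}$$

*holds if and only if $\mathbf d_n\xrightarrow{P}\mathbf 0$.*

In particular, (A7) gives (5) whenever $k$, or merely $L_n$, is bounded. For general $k$, (5) follows from

(A7′) $\sqrt{nk}\,M^{-(s_g+s_\theta)}\to0$.

Since $k=o(M^{s_\theta})$ by (A1), this is automatic when $n=O(M^{2s_g+s_\theta})$. That includes the customary choice $M\asymp n^{1/(2s_g+1)}$ if $s_\theta\ge1$. We do not need (A3), (A6), boundedness of the $e_j$ or a fourth moment of $\varepsilon$.

Xie and Huang (2009) assert (5) under (A1)–(A7) with bounded $e_j$. In their bound for the term $II_{n2}$, the squared norm of the $n\times k$ matrix $W\Theta_1$ is taken to be $O(nM^{-2s_\theta})$, whereas it can be $k$ times larger. Section 4 shows that this affects the statement itself.

For the nonparametric component, write $\|f\|_T^2=\int_0^1f(t)^2f_T(t)\,dt$, where $f_T$ is the density of $T$.

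THEOREM 4 (Rate of convergence of $\widehat g$). *In addition to the assumptions of Theorem 2, suppose that $M=o(\sqrt n)$ and that $f_T$ is bounded away from 0 and infinity. Suppose also that every cell has length at least $1/(CM)$ and that $\max_{j\le k}E[\theta_j(T)^2]\le C$. Then*

$$\|\widehat g-g\|_T=O_P\big(k/\sqrt n+\sqrt{M/n}+\sqrt k\,M^{-s_g}\big).$$

The last two assumptions are absent from the original statement. Its proof, however, takes the $\theta_j$ to be uniformly bounded and invokes lemmas of Stone (1985) for equally spaced knots. Neither assumption can simply be omitted. If $m$ adjacent cells have total length $o(1/n)$, a B-spline supported on them vanishes at every $T_i$ with probability tending to 1, and then $\widehat g$ is not determined. Also, adding an arbitrary constant $\kappa_n$ to $X_j$, for some $j\le k$, and $\kappa_n\beta_j$ to $Y$ preserves all the other assumptions and leaves $\widehat{\boldsymbol\beta}$ unchanged, but it shifts $\widehat g$ by $-\kappa_n(\widehat\beta_j-\beta_j)$.

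**4. A counterexample.** The following example works for every spline order, cubic splines included.

EXAMPLE 1. Let $T$ be uniform on $[0,1]$, let $\varepsilon$ be standard normal, and let the $e_j$ be symmetric random signs, all independent. Take $g(t)=t^m$, $X_j=T^m+e_j$, equally spaced knots, and

$$k=\lceil n^{1/4}\rceil,\qquad p=2k,\qquad M=\lceil n^{3/(10m)}\rceil,\qquad\lambda=n^{-1/7}.$$

Let $\boldsymbol\beta_1=\mathbf 1$, the vector of $k$ ones, and let $A_n=k^{-1/2}\mathbf 1'$.

Conditions 1–3 hold with $r_\theta=r_g=m-1$ and $\gamma_\theta=\gamma_g=1$, so that $s_\theta=s_g=m$ and $M^m\asymp n^{3/10}$. The $e_j$ are bounded and $\Xi=I$, and (A2) and (A4) are clear. The three quantities in (A1) are $O(n^{-1/2})$, $O(n^{-9/20})$ and $O(n^{-1/20})$, and the one in (A3) is $O(n^{-1/56})$. The left side of (A5) is $O(n^{-7/40})=o(n^{-1/7})$. Assumption (A6) holds with $\tau_n=k$, and the quantity in (A7) is $O(n^{-1/10})$. Thus every hypothesis of Theorem 3 of Xie and Huang (2009) is satisfied.

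PROPOSITION 1. *In Example 1, there is a constant $c_0>0$ such that $P(\mathbf S_n\ge c_0n^{1/40})\to1$. In particular,* (5) *fails.*

The identity (3) still holds in this example. The failure comes from the spline bias of the oracle estimator itself. Since $L_n\sqrt n\,M^{-2m}\asymp n^{1/40}$ here, the order of the bound on $\mathbf d_n$ in Theorem 3 is attained.

**5. Discussion.** Under (4), the admissible range of $\lambda$ has the lower end $\sqrt{p/n}+M^{-s_g}$ and the upper end $\beta_{\min}$. The largest eigenvalue of $\Xi$ plays no role, and the smallest nonzero coefficient may tend to 0. The selection argument is deterministic once the design and $\rho$ are controlled. Hence (3) holds simultaneously for all $\lambda$ in any interval whose two endpoints satisfy (4).

We have used a lower bound on the smallest eigenvalue of the full profiled Gram matrix, so the argument does not reach $p>n$. Like the original result, it concerns the global minimizer and says nothing about other stationary points that an algorithm may return.

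## APPENDIX

Lemma 1 shows that the profiled design nearly preserves the norm defined by $\Xi$ and has uniformly small rows. Theorems 1 and 2 then follow from inequality (10), and Theorem 3 from a conditional characteristic function. Lemma 2 is needed only for Theorem 4 and the example.

By the *design* we mean $(\mathbb X,\mathbf T)$. We write $\|\cdot\|_F$ for the Frobenius norm, and put

$$D=n^{-1/2}W\mathbb X,\qquad H=n^{-1/2}(\mathbb X-\Theta),\qquad\mathbf w=n^{-1/2}W(\boldsymbol\varepsilon+\mathbf g).$$

Since $W$ is a projection that annihilates splines, (2) gives

$$\|W\mathbf g\|\le C\sqrt n\,M^{-s_g},\qquad\|W\theta_j(\mathbf T)\|\le C\sqrt n\,M^{-s_\theta}.\tag{6}$$

Given $\mathbf T$, the entries of a column of $H$ are independent and centered, with variances at most $\sigma_{4e}^{1/2}/n$. Hence every matrix $\Gamma$ with $n$ columns that is determined by $\mathbf T$ satisfies

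$$E\big[\|\Gamma H_{\cdot j}\|^2\mid\mathbf T\big]\le C\|\Gamma\|_F^2/n.\tag{7}$$

LEMMA 1. *Under* (A1), *there is a function $\delta_n=o_P(1)$ of the design such that, for all $\mathbf v\in\mathbb R^p$,*

$$\big|\,\|D\mathbf v\|-\|\Xi^{1/2}\mathbf v\|\,\big|\le\delta_n\|\mathbf v\|,\qquad\|D\mathbf v\|_\infty\le\delta_n\|\mathbf v\|.$$

PROOF. We have $D=H+R$, where $R=n^{-1/2}W\Theta-P_ZH$. Put

$$\delta_n=\|R\|_F+\|H'H-\Xi\|_F^{1/2}+n^{-1/2}\max_i\|\mathbf e_i\|,$$

where $n^{-1/2}\mathbf e_i'$ is row $i$ of $H$. Both inequalities follow from the triangle and Cauchy–Schwarz inequalities, together with $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$. By (6) and (7),

$$E\|R\|_F^2\le Cp\{M^{-2s_\theta}+(M+m)/n\}\to0.$$

Computing entrywise variances in the first case, and bounding the maximum by the sum in the second, we see that $E\|H'H-\Xi\|_F^2$ and $n^{-2}E\max_i\|\mathbf e_i\|^4$ are both at most $E\|\mathbf e\|^4/n\le\sigma_{4e}p^2/n\to0$. Thus $\delta_n=o_P(1)$. □

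Assume (A2) from now on, and put $c=\sqrt{c_\lambda}/3$ and $K=\sigma_{4e}^{1/4}+c$. For large $n$, we have $\lambda_{\min}(\Xi)\ge4c^2$. We work on the event $\delta_n\le c$, whose probability tends to 1. On this event Lemma 1 gives

$$\|D\mathbf v\|\ge c\|\mathbf v\|\quad\text{for all }\mathbf v,\qquad\max_j\|D_{\cdot j}\|\le K.\tag{8}$$

In particular, $G=D_1'D_1$ is invertible, and $\widetilde Q$ is continuous and coercive, so it has a global minimizer.

PROOF OF THEOREM 1. Let $\Pi$ be the projection onto the column space of $D$, and put $\rho=\|\Pi\mathbf w\|$. Since $\Pi W=\Pi$ and $E\|\Pi\boldsymbol\varepsilon\|^2\le\sigma^2p$, (6) gives

$$\rho\le n^{-1/2}\big(\|\Pi\boldsymbol\varepsilon\|+\|W\mathbf g\|\big)=O_P\big(\sqrt{p/n}+M^{-s_g}\big).\tag{9}$$

Up to an additive term free of $\mathbf b$,

$$\widetilde Q(\mathbf b)/n=\|\Pi\mathbf w-D(\mathbf b-\boldsymbol\beta)\|^2+\sum_jp_\lambda(b_j).$$

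For any global minimizer $\widehat{\boldsymbol\beta}$, put

$$\mathbf u=\Pi\mathbf w-D(\widehat{\boldsymbol\beta}-\boldsymbol\beta),\qquad N=\#\{j\le k:|\widehat\beta_j|\le a\lambda\}.$$

The difference $p_\lambda(\beta_j)-p_\lambda(\widehat\beta_j)$ is at most $a\lambda^2$, and it can be positive only for the $N$ indices just counted. Therefore $\widetilde Q(\widehat{\boldsymbol\beta})\le\widetilde Q(\boldsymbol\beta)$ implies $\|\mathbf u\|^2\le\rho^2+aN\lambda^2$. By (8),

$$\|\mathbf u\|\le\rho+\lambda\sqrt{aN},\qquad c\|\widehat{\boldsymbol\beta}-\boldsymbol\beta\|\le2\rho+\lambda\sqrt{aN}.\tag{10}$$

Since $N\le k$, the theorem follows from (9). □

PROOF OF THEOREM 2. By (4) and (9), we may assume that $2\rho<\lambda\min(c,1/K)$. Each of the $N$ indices has $|\widehat\beta_j-\beta_j|\ge\beta_{\min}-a\lambda$. If $N\ge1$, then (10) gives

$$c\sqrt N(\beta_{\min}-a\lambda)\le(c+\sqrt a)\lambda\sqrt N,$$

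which is impossible for large $n$ because $\lambda=o(\beta_{\min})$. So $N=0$, and (10) becomes $\|\mathbf u\|\le\rho$ and $\|\widehat{\boldsymbol\beta}-\boldsymbol\beta\|\le2\rho/c<\lambda$.

At every nonzero coordinate of $\widehat{\boldsymbol\beta}$, the first-order condition reads

$$2D_{\cdot j}'\mathbf u=p_\lambda'(\widehat\beta_j).$$

If $j>k$ and $\widehat\beta_j\neq0$, then $|\widehat\beta_j|<\lambda$, so the right side has absolute value $\lambda$. The left side has absolute value at most $2K\rho<\lambda$. Hence $\widehat{\boldsymbol\beta}_2=\mathbf 0$. If $j\le k$, the right side vanishes because $N=0$. Hence $D_1'\mathbf u=\mathbf 0$, that is,

$$G(\widehat{\boldsymbol\beta}_1-\boldsymbol\beta_1)=D_1'\mathbf w.\tag{11}$$

This is (3). Since the minimizer was arbitrary, it is unique. □

PROOF OF THEOREM 3. Fix $\mathbf t\in\mathbb R^\iota$ and put $\mathbf v=B'\mathbf t$ and $\mathbf z=D_1\mathbf v$. Both are functions of the design. Since $B\Xi_{11}B'=I_\iota$, we have $\|\Xi_{11}^{1/2}\mathbf v\|=\|\mathbf t\|$ and $\|\mathbf v\|\le\|\mathbf t\|/(2c)$. Lemma 1, applied to $\mathbf v$ padded with zeros, gives

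$$\|\mathbf z\|\xrightarrow{P}\|\mathbf t\|,\qquad\|\mathbf z\|_\infty\xrightarrow{P}0.$$

By (11), with probability tending to 1,

$$\mathbf t'\mathbf S_n=\mathbf z'(\boldsymbol\varepsilon+\mathbf g)=\mathbf z'\boldsymbol\varepsilon+\mathbf t'\mathbf d_n+\mathbf v'H_1'W\mathbf g.$$

The last term is $o_P(1)$, because (4), (6) and (7) give $E\|H_1'W\mathbf g\|^2\le CkM^{-2s_g}\to0$.

The characteristic function of $\varepsilon$ satisfies $\varphi(x)=\exp\{-\sigma^2x^2/2+o(x^2)\}$ as $x\to0$. Consequently,

$$E\big[e^{\mathrm i\mathbf z'\boldsymbol\varepsilon}\mid\mathbb X,\mathbf T\big]=\prod_{i=1}^n\varphi(z_i)\xrightarrow{P}e^{-\sigma^2\|\mathbf t\|^2/2}.$$

As $\mathbf d_n$ is a function of the design, bounded convergence yields

$$Ee^{\mathrm i\mathbf t'(\mathbf S_n-\mathbf d_n)}\to e^{-\sigma^2\|\mathbf t\|^2/2},\qquad Ee^{\mathrm i\mathbf t'\mathbf S_n}=e^{-\sigma^2\|\mathbf t\|^2/2}\,Ee^{\mathrm i\mathbf t'\mathbf d_n}+o(1).$$

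The first relation is the normal limit for $\mathbf S_n-\mathbf d_n$. By the second, (5) holds if and only if $Ee^{\mathrm i\mathbf t'\mathbf d_n}\to1$ for every $\mathbf t$, that is, if and only if $\mathbf d_n\xrightarrow{P}\mathbf 0$.

Finally, apply (2) to the function $\sum_{j\le k}v_j\theta_j$, whose derivative of order $r_\theta$ has Hölder constant at most $L_n\|\mathbf v\|$. Together with (6), this gives

$$|\mathbf t'\mathbf d_n|\le n^{-1/2}\|W\Theta_1\mathbf v\|\,\|W\mathbf g\|\le C\|\mathbf t\|\,L_n\sqrt n\,M^{-(s_g+s_\theta)}.\qquad\square$$

The next lemma is the usual Gram matrix estimate for series regression [cf. Newey (1997)].

LEMMA 2. *Suppose that $M$, $f_T$ and the cells are as in Theorem 4. With probability tending to 1, every function $\phi$ that is a polynomial of degree at most $m$ on each cell satisfies $\|\phi\|_T^2\le2\|\phi(\mathbf T)\|^2/n$.*

PROOF. Choose a basis of these functions that is orthonormal for $\|\cdot\|_T$, with each element supported on one cell, and collect it in a vector $\boldsymbol\psi$. By rescaling to $[0,1]$, every polynomial $\phi$ of degree at most $m$ on an interval $J$ satisfies $\sup_J\phi^2\le C|J|^{-1}\int_J\phi^2$. At most $m+1$ components of $\boldsymbol\psi(t)$ are nonzero at any $t$, so $\|\boldsymbol\psi(t)\|^2\le CM$. As in Lemma 1,

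$$E\Big\|n^{-1}\sum_i\boldsymbol\psi(T_i)\boldsymbol\psi(T_i)'-I\Big\|_F^2\le E\|\boldsymbol\psi(T)\|^4/n\le CM^2/n\to0.$$

The conclusion holds whenever this Frobenius norm is at most $1/2$. □

PROOF OF THEOREM 4. Put $\mathbf h=\widehat{\boldsymbol\beta}_1-\boldsymbol\beta_1$. By (11), $D_1\mathbf h$ is the projection of $\mathbf w$ onto the column space of $D_1$. Thus (8), and the argument for (9) with $k$ in place of $p$, give $\|\mathbf h\|=O_P(\sqrt{k/n}+M^{-s_g})$.

Let $s\in\mathcal S$ approximate $g$ as in (2). When $\widehat{\boldsymbol\beta}_2=\mathbf 0$,

$$(\widehat g-s)(\mathbf T)=P_Z\{(g-s)(\mathbf T)+\boldsymbol\varepsilon-\mathbb X_1\mathbf h\}.$$

By Lemma 2 and the triangle inequality, with probability tending to 1,

$$\|\widehat g-g\|_T\le C\big(M^{-s_g}+n^{-1/2}\|P_Z\boldsymbol\varepsilon\|+n^{-1/2}\|\mathbb X_1\|_F\|\mathbf h\|\big).$$

The rate follows from $E\|P_Z\boldsymbol\varepsilon\|^2\le\sigma^2(M+m)$ and $E\|\mathbb X_1\|_F^2\le Cnk$. □

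PROOF OF PROPOSITION 1. In Example 1, $\Theta_1=\mathbf g\mathbf 1'$ and $B=A_nG^{-1}/\|A_nG^{-1}\|$. By Lemma 1, all eigenvalues of $G$ tend uniformly to 1 in probability. Hence $B\mathbf 1=\sqrt k\,\{1+o_P(1)\}$ and

$$\mathbf d_n=\{1+o_P(1)\}\sqrt{k/n}\,\|W\mathbf g\|^2.$$

Now $W\mathbf g=(g-s)(\mathbf T)$ for some $s\in\mathcal S$, and on each cell $g-s$ is a monic polynomial of degree $m$. Let $c_m>0$ be the least value of $\int_0^1\phi^2$ over monic polynomials $\phi$ of degree $m$. Rescaling each cell gives $\|g-s\|_T^2\ge c_m(M+1)^{-2m}$. By Lemma 2, with probability tending to 1,

$$\|W\mathbf g\|^2\ge\tfrac12c_m\,n(M+1)^{-2m}.$$

On an event of probability tending to 1, $\mathbf d_n$ is therefore at least a positive multiple of $\sqrt{nk}\,M^{-2m}\asymp n^{1/40}$. Since $\mathbf S_n-\mathbf d_n=O_P(1)$ by Theorem 3, the proposition follows. □
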